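# A short proof that sets of large dimension contain polynomial progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and de Orellana showed that a Sobolev estimate for polynomial averages forces polynomial progressions in compact sets of large Hausdorff content. We give a short proof that uses only box averages of a Frostman measure and the distance function to a set. It improves the admissible codimension from $a^{10m}$ to $a/\log(2/a)$, where $a$ is the content. In a separate final section we show that the content hypothesis can be removed.

## 1. Introduction

Let $\mathcal P=\{P_1,\dots,P_m\}$ be real polynomials, where $P_i$ vanishes at $0$ to order $e_i\ge1$. A *progression* is a set
$$\{x,\ x-P_1(t),\ \dots,\ x-P_m(t)\},\qquad 0<t\le1 .$$
Following [KO], we say that $\mathbf P(\mathcal P)$ holds if there are $\sigma,C_0,l_0>0$ such that
$$\Big\|\frac1r\int_0^r\prod_{i=1}^m f_i(x-P_i(t))\,dt\Big\|_{L^1(dx)}\le C_0N^{-\sigma}\prod_{i=1}^m\|f_i\|_m \tag{1}$$
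whenever $r=2^{-l}$ with $l\ge l_0$ an integer, $N\ge1$, and some $\widehat{f_i}$ vanishes on $\{|\xi|\le Nr^{-e_i}\}$. We write $H^s_\infty$ for Hausdorff content.

### Previous results

The main theorem of Krause and de Orellana is the following.

**Theorem [KO].** *Suppose that the $e_i$ are distinct and that $\mathbf P(\mathcal P)$ holds. Let $A\subset[0,1]$ be compact, with $H^s_\infty(A)\ge a>0$ and $s>1-c_{\mathcal P}$. If $c_{\mathcal P}\le C_m\sigma a^{10m}$ is sufficiently small, then $A$ contains a progression.*

As recorded in [KO], for distinct $e_i$ the hypothesis $\mathbf P(\mathcal P)$ holds when $m\le3$ (Hu and Lie [HL]) and for any number of monomials (Becker and Krause [BK]).

Earlier pattern theorems for fractals assumed Fourier decay [LP, FGP]. Zhu [Z] and Choudhary, Liang and Shen [CLS] treat three-point patterns in sets of content close to $1$, using the spectral gap measures of Kuca, Orponen and Sahlsten [KOS]. Hong [H] treats the torus.

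The only proof I know of the full theorem is the one in [KO]. It has three stages:

1. A quantitative theorem for sets of positive measure is proved by Bourgain's energy pigeonholing [B]. This uses a low-frequency approximation lemma, a martingale product inequality, and the Littlewood–Paley square function.
2. A second frequency decomposition, with $m$ parameters, transfers that theorem to a Frostman measure.
3. Schwartz tails and the trivial progressions $t=0$ are removed.

### What is new

**Theorem 1.** *Assume $\mathbf P(\mathcal P)$. There is $c=c(\mathcal P)>0$ such that every compact $A\subset[0,1]$ with*
$$H^s_\infty(A)\ge a>0,\qquad 1-s\le \frac{c\,a}{\log(2/a)}$$
*contains a progression.*

This contains the theorem of [KO], with $C_m=1$. As in their proof, "sufficiently small" depends on $\mathcal P$; here it means $c_{\mathcal P}\le c^2/\sigma$. Indeed, multiplying this inequality by $c_{\mathcal P}\le\sigma a^{10m}$ gives $c_{\mathcal P}\le ca^{5m}\le ca/\log(2/a)$, since $a\le 1$.

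Section 2 is the whole proof. It uses none of the three stages above and quotes no result about patterns. The hypothesis (1) is used once, to show that small shifts barely change the count of approximate progressions. Doubling the width of a box average amounts to averaging two shifts, so a set without progressions has few approximate ones.

The opposite bound needs no Fourier analysis. A pigeonhole over scales remains, as in [B], but it is applied only to the lengths of shells around one set.

Section 3, which is not needed for Theorem 1, takes the shift estimate further.

**Theorem 2.** *Assume $\mathbf P(\mathcal P)$. There is $\varepsilon=\varepsilon(\mathcal P)>0$ such that every compact $A\subset[0,1]$ with $\dim_HA>1-\varepsilon$ contains a progression.*

By [BK], this applies to $\{x,x+t,\dots,x+t^m\}$. For $m=2$, Zhu [Z, Conjecture 1.1] conjectures that dimension greater than $1/2$ suffices. The results of [Z, CLS] that assume only large dimension rescale the pattern in a way that depends on the set. The preprint [K] announces a three-point result without a content hypothesis, but its successor [KO] describes it as preliminary and requires content.

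**Notation.** Constants $C,C_1,C_2$ depend only on $\mathcal P$ and the constants in (1). Dyadic intervals are of the form $[j2^{-k},(j+1)2^{-k})\subset[0,1)$. Put $P_0=0$, $e_0=\max_{i\ge1} e_i$ and $\gamma=\sigma/(1+\sigma)$. Fix an integer $b\ge l_0$ such that
$$|P_i(t)|\le(2^b-1)t^{e_i}\qquad(0\le t\le1,\ 1\le i\le m).$$
Throughout, $r=2^{-l}$ with $l\ge l_0$ an integer, and
$$B_r(f_1,\dots,f_m)(x)=\frac2r\int_{r/2}^r\prod_{i=1}^m f_i(x-P_i(t))\,dt .$$

## 2. Proof of Theorem 1

**Lemma 1.** *If $0<\delta\le1$ and $|h_i|\le2\delta r^{e_i}$ for each $i$, then*
$$\big\|B_r\big(f_1(\cdot+h_1),\dots,f_m(\cdot+h_m)\big)-B_r(f_1,\dots,f_m)\big\|_1\le C\delta^\gamma\prod_{i=1}^m\|f_i\|_m .$$

*Proof.* Shift one function at a time. It then suffices to bound $B_r$ with $g=f_i(\cdot+h_i)-f_i$ in the $i$th slot. Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $[-1,1]$. Put $\phi_\lambda(x)=\lambda\phi(\lambda x)$, where $\lambda=N(r/2)^{-e_i}$.

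The operator $B_r$ is twice the average over $[0,r]$ minus the average over $[0,r/2]$. So by (1), the part $g-\phi_\lambda*g$ contributes at most $CN^{-\sigma}\prod_j\|f_j\|_m$. Also
$$\|\phi_\lambda*g\|_m\le\lambda|h_i|\,\|\phi'\|_1\|f_i\|_m\le CN\delta\|f_i\|_m ,$$
so by Hölder's inequality $\phi_\lambda*g$ contributes at most $CN\delta\prod_j\|f_j\|_m$. Take $N=\delta^{-1/(1+\sigma)}$. ∎

Let $A$ be as in Theorem 1 and put $\varepsilon=1-s$. Necessarily $\varepsilon\ge0$ and $a\le1$. Taking $c$ small, we may assume $m\varepsilon\le\gamma/2$. Suppose that $A$ contains no progression.

### Step 1. The count

The function $\Phi(x)=H^s_\infty(A\cap(-\infty,x])$ is nondecreasing and locally constant off $A$. By subadditivity, $\Phi(y)-\Phi(x)\le(y-x)^s$ for $x<y$. Hence $\mu=d\Phi/H^s_\infty(A)$ is a probability measure on $A$ with $\mu(I)\le a^{-1}|I|^s$ for every interval $I$. (This is a folklore proof of Frostman's lemma on the line.)

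The box averages $\mu_u(x)=\mu([x-u,x+u])/(2u)$ satisfy
$$\int\mu_u=1,\qquad 0\le\mu_u\le a^{-1}u^{-\varepsilon},\qquad \mu_{2u}(x)=\frac{\mu_u(x-u)+\mu_u(x+u)}2. \tag{2}$$
For $0<\delta\le1$ put $u_i=\delta r^{e_i}$ for $0\le i\le m$, and define
$$S(r,\delta)=\int\mu_{u_0}\,B_r(\mu_{u_1},\dots,\mu_{u_m})\,dx,\qquad M=a^{-1}u_0^{-\varepsilon}.$$
Since $u_0\le u_i$, we have $\mu_{u_i}\le M$ and $\|\mu_{u_i}\|_m\le M^{1-1/m}$.

### Step 2. The count is small at every scale

Let $\delta\le1/2$. By (2), $S(r,2\delta)$ is the average, over all choices $h_i=\pm u_i$, of the integral defining $S(r,\delta)$ with each $\mu_{u_i}$ shifted by $h_i$. Substituting $x-h_0$ for $x$ removes the shift from $\mu_{u_0}$ and leaves shifts of size $|h_i-h_0|\le2u_i$ on the others. Lemma 1 gives
$$|S(r,2\delta)-S(r,\delta)|\le C\delta^\gamma M^m. \tag{3}$$
For fixed $r$, the right side is a constant multiple of $\delta^{\gamma-m\varepsilon}$, and $\gamma-m\varepsilon\ge\gamma/2$.

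Since $A$ is compact and contains no progression, $\max_{0\le i\le m}\operatorname{dist}(x-P_i(t),A)$ has a positive minimum on $[-1,2]\times[r/2,r]$. Thus $S(r,\delta)=0$ for all sufficiently small $\delta$. For any $\delta\le1$, summing (3) over $\delta/2,\delta/4,\dots$ therefore gives
$$S(r,\delta)\le C_1\delta^\gamma M^m. \tag{4}$$

### Step 3. The count is large at some scale

Remove from $[0,1)$ every dyadic interval $I$ with $\mu(I)<|I|/2$, and call the remainder $G$. The maximal removed intervals are disjoint, so $\mu(G)\ge1/2$.

Put $d(y)=\operatorname{dist}(y,G)$. For $u=2^{-k}\le1$ we have
$$\int_{\{d\le u\}}\mu_u\ge\frac12,\qquad\text{and}\qquad \mu_u(y)\ge\frac18\ \text{ if }\ d(y)<\frac u2. \tag{5}$$
The first integral is at least $\mu(G)$ by Fubini's theorem. For the second claim, $[y-u,y+u]$ contains a dyadic interval of length $u/2$ that meets $G$, and this interval has mass at least $u/4$.

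Fix $\delta=2^{-n}$ with $n\ge b$ an integer. For $1\le i\le m$ and $l\ge n$, consider the shells
$$E_{i,l}=\{y:\ 2^{-le_i-n-1}\le d(y)<2^{-le_i+n}\}\subset[-1,2].$$
For fixed $i$, a point lies in at most $2n+1\le3n$ of them. Hence $\sum_{i,l}|E_{i,l}|\le9mn$, and we can choose $l$ with
$$n\le l\le n+\frac{72mn}{a},\qquad \sum_{i=1}^m|E_{i,l}|\le\frac a8. \tag{6}$$

Take $r=2^{-l}$, and let $t\in[r/2,r]$ and $d(x)\le u_0$. Then
$$d(x-P_i(t))\le u_0+|P_i(t)|<2^{-le_i+n}.$$
So either $x\in E_{i,l}+P_i(t)$, or $d(x-P_i(t))<u_i/2$. In the second case $\mu_{u_i}(x-P_i(t))\ge1/8$ by (5). For each $t$, the $m$ translated shells have total length at most $a/8$, and $\mu_{u_0}\le M$. Therefore
$$S(r,\delta)\ge8^{-m}\Big(\frac12-\frac{Ma}8\Big). \tag{7}$$

### Step 4. Conclusion

Let $n\ge b$ be the least integer with $C_12^{-\gamma n}(2/a)^m<8^{-m}/4$. Then $n\le C\log(2/a)$, and by (6),
$$\log_2(1/u_0)=n+le_0\le Ca^{-1}\log(2/a).$$
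If $c$ is small enough, the assumption $\varepsilon\le ca/\log(2/a)$ gives $u_0^{-\varepsilon}\le2$, that is, $M\le2/a$. Now (4) gives $S(r,\delta)<8^{-m}/4$, while (7) gives $S(r,\delta)\ge8^{-m}/4$. This contradiction proves Theorem 1. ∎

## 3. Removing the content hypothesis

We now prove Theorem 2. At a given accuracy, the count depends essentially on the binary digits near the places $le_1,\dots,le_m$. We choose $l$ so that $\mu$ is nearly uniform in those digits. We then resample all other digits, which reduces the required estimate to Lemma 1.

Let $\dim_HA>1-\varepsilon$, put $a=H^{1-\varepsilon}_\infty(A)>0$, and take $\mu$ as in Step 1. Enlarge $b$ so that $2m2^{-b/2}\le1/4$. A parameter $0<\eta\le1/8$ will be chosen in terms of $\mathcal P$, and then $\varepsilon$ in terms of $\eta$ and $\mathcal P$. The constants $C$ do not depend on $\eta$, $\varepsilon$ or $a$.

### Choosing the scale

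Let $I_k(x)$ be the dyadic interval of length $2^{-k}$ containing $x$. Put
$$\rho_k(x)=2^k\mu(I_k(x))\le a^{-1}2^{\varepsilon k},$$
$$X_k=\{x\in[0,1):\ 0<\rho_{k+j}(x)\le2^{\eta j}\rho_k(x)\text{ for all }j\ge0\}\subset A .$$
The next lemma combines standard entropy averaging (compare [HS]) with Riesz's rising sun argument.

**Lemma 2.** *If $0<\varepsilon\le\eta/4$, then $\sum_{k=1}^K\mu(X_k^c)\le7K\sqrt\varepsilon/\eta$ for all sufficiently large $K$.*

*Proof.* Put $w_j=\log_2\rho_j$ and $v_j=\max(w_j-w_{j-1},0)$. These are defined $\mu$-almost everywhere, and $w_0=0$.

Suppose the halves of a dyadic interval $I$ of length $2^{1-j}$ carry the fractions $(1\pm\beta)/2$ of its mass, where $\beta\ge0$. Then $v_j\le2\beta$ on $I$, and the $\mu$-mean of $w_j-w_{j-1}$ on $I$ is
$$\tfrac{1+\beta}2\log_2(1+\beta)+\tfrac{1-\beta}2\log_2(1-\beta)\ge\beta^2/2 .$$
Hence
$$\sum_{j=1}^{2K}\int v_j^2\,d\mu\le8\int w_{2K}\,d\mu\le16\varepsilon K+8\log_2(1/a).$$
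By Cauchy–Schwarz, $\sum_{j\le2K}\int v_j\,d\mu\le6K\sqrt\varepsilon$ for large $K$.

Fix $x$ with all $\rho_j(x)>0$. Call $k\in[1,K]$ *bad* if $w_{k+j}(x)-w_k(x)>\eta j$ for some $1\le j\le K$. By repeatedly taking the least bad $k$ not yet covered, we cover the bad integers by disjoint blocks $[k,k+j)$ with $\eta j<v_{k+1}(x)+\dots+v_{k+j}(x)$. So there are at most $\eta^{-1}\sum_{j\le2K}v_j(x)$ bad integers. They contribute at most $6K\sqrt\varepsilon/\eta$ to the sum in the lemma.

If $x\notin X_k$ and $k\le K$ is not bad, then for some $j>K$,
$$\rho_k(x)<2^{-\eta j}a^{-1}2^{2\varepsilon j}\le a^{-1}2^{-\eta K/2}.$$
Since $\mu\{\rho_k<\theta\}\le\theta$ for every $\theta>0$, these cases contribute at most $Ka^{-1}2^{-\eta K/2}$, which tends to $0$. ∎

Write $k_i=le_i-2b$ for $1\le i\le m$. Apply Lemma 2 with $K=2Le_0$ and $L$ large, and average over $L<l\le2L$. If $\varepsilon$ is small enough in terms of $\eta$ and $\mathcal P$, we obtain $l\ge l_0$ with all $k_i\ge1$ and
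$$\sum_{i=1}^m\mu(X_{k_i}^c)\le14me_0\sqrt\varepsilon/\eta\le\eta^2 .$$
Fix this $l$, and put $r=2^{-l}$.

Let $Y$ be the set of $x$ that satisfy the following for every $i$:

- **(a)** $x\in X_{k_i}$.
- **(b)** $\mu(I_{k_i}(x)\cap X_{k_i})\ge(1-\eta)\,\mu(I_{k_i}(x))$.
- **(c)** The binary digits of $x$ in places $k_i+1,\dots,k_i+b$ are not all equal.

Condition (a) discards mass at most $\eta^2$, and (b) discards at most $\eta$ by Markov's inequality. Condition (c) discards two subintervals of length $2^{-b}|I|$ from each dyadic $I$ of length $2^{-k_i}$. Each of these that meets $X_{k_i}$ has mass at most $2^{\eta b-b}\mu(I)$. Thus
$$\mu(Y)\ge1-\eta^2-\eta-2m2^{-b/2}\ge\tfrac12 .$$
Also, any $x$ satisfying (c) has
$$x+z\in I_{k_i}(x)\quad\text{whenever }|z|\le2^br^{e_i}. \tag{8}$$

### The shift estimate on $Y$

Define the measures $\nu_i=\rho_{k_i}^{-1}\mathbf 1_{X_{k_i}}\,\mu$. By the definition of $X_{k_i}$,
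$$\nu_i(J)\le2^{\eta j}|J|\quad\text{for dyadic $J$ of length }2^{-k_i-j},\ j\ge0. \tag{9}$$
Let $f_{i,n}$ be the box average of $\nu_i$ with radius $2^{-n}r^{e_i}$, and put $F_n=B_r(f_{1,n},\dots,f_{m,n})$. Using (9) with $j=2b+n$ and with $j=2b+2n$ gives
$$f_{i,n}\le C2^{\eta n},\qquad |f_{i,n}(y)-f_{i,n}(y')|\le C2^{2\eta n-n}\ \text{ if }\ |y-y'|\le2^{1-2n}r^{e_i}. \tag{10}$$

**Lemma 3.** *For $n\ge1$, we have $\int_Y|F_n-F_{n-1}|\,d\mu\le C2^{(3m+1)\eta n-\gamma n}$.*

*Proof.* Fix $h_i=\pm2^{-n}r^{e_i}$. For $g=(g_1,\dots,g_m)$ write
$$Dg=B_r\big(g_1(\cdot+h_1),\dots,g_m(\cdot+h_m)\big)-B_r(g_1,\dots,g_m).$$
By the doubling identity in (2), applied to the $\nu_i$, it suffices to bound $\int_Y|Df|\,d\mu$ for $f=(f_{1,n},\dots,f_{m,n})$.

*Resampling.* Put $R=2b+2n$ and $W=\bigcup_i\{k_i+1,\dots,k_i+R\}$. Independently for each dyadic interval, mark one of its halves at random, with probabilities proportional to their $\mu$-masses. Use equal probabilities if both masses vanish.

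Given $x\in[0,1)$, descend from $[0,1)$ through the dyadic tree as follows. At a step $j\in W$, take the half indicated by the $j$th digit of $x$. At a step $j\notin W$, take the marked half. Let $Tx$ be the limit point.

The map $T$ is a step function. Since $\mu$ has no atoms, almost surely none of its values is a dyadic rational. Then $T$ preserves the digits in $W$, and for every $k$ the first $k$ digits of $Tx$ depend only on the first $k$ digits of $x$.

Let $\tilde\mu$ be the law of $Tx$ when $x$ is uniform and independent of the marks. On a dyadic interval of length $2^{-\max W}$ with positive $\mu$-mass, comparing transition probabilities gives
$$d\mu=\prod_{j\in W}\frac{\rho_j}{\rho_{j-1}}\;d\tilde\mu .$$
Every maximal run of consecutive integers in $W$ starts at some $k_i+1$. By (a), the product is therefore at most $2^{\eta|W|}\le C2^{2m\eta n}$ on $Y$. Hence
$$\int_Y|Df|\,d\mu\le C2^{2m\eta n}\;\mathbb E\int_{\{x:\,Tx\in Y\}}|Df(Tx)|\,dx. \tag{11}$$

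*Comparison.* Fix $T$. Put $g_i=f_{i,n}\circ T$ on $[0,1)$ and $g_i=0$ elsewhere. Suppose that $Tx\in Y$ and $|z|\le2^br^{e_i}$.

Since $T$ preserves the digits in $W$, the point $x$ satisfies (c). By (8), $x$ and $x+z$ share their first $k_i$ digits, and hence so do $Tx$ and $T(x+z)$. The next $R$ digits are preserved by $T$. Therefore
$$|T(x+z)-(Tx+z)|\le2^{1-k_i-R}=2^{1-2n}r^{e_i}.$$
By (10), $|g_i(x+z)-f_{i,n}(Tx+z)|\le C2^{2\eta n-n}$. Taking $z=-P_i(t)$ and $z=h_i-P_i(t)$, we get
$$|Df(Tx)-Dg(x)|\le C2^{(m+1)\eta n-n}.$$
Lemma 1 and (10) give $\|Dg\|_1\le C2^{m\eta n-\gamma n}$. Insert these two bounds into (11), and use $\gamma<1$. ∎

### Proof of Theorem 2

Assume $(3m+1)\eta\le\gamma/2$, and suppose that $A$ contains no progression. By compactness, as in Step 2, $F_n=0$ on $A$ for all large $n$. Summing Lemma 3 gives
$$\int_YF_n\,d\mu\le C_22^{-\gamma n/2}\qquad(n\ge0). \tag{12}$$

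Fix $n$, depending only on $\mathcal P$, so that the right side is less than $4^{-m}/2$. Put $j=2b+n$. Now choose $\eta$ small enough that also
$$(1-\eta)2^j-2^{\eta j}(2^j-1)\ge\tfrac12 .$$
This fixes $\eta$, and then $\varepsilon$, in terms of $\mathcal P$ alone.

Let $x\in Y$ and $I=I_{k_i}(x)$. By (b), $\nu_i(I)\ge(1-\eta)|I|$. Let $J$ be one of the $2^j$ dyadic subintervals of $I$ of length $2^{-n}r^{e_i}$. Applying (9) to the other $2^j-1$ subintervals shows that $\nu_i(J)\ge|J|/2$.

For $t\in[r/2,r]$, the point $x-P_i(t)$ lies in one such $J$ by (8). Hence $f_{i,n}(x-P_i(t))\ge1/4$. Thus $F_n\ge4^{-m}$ on $Y$. Since $\mu(Y)\ge1/2$, this contradicts (12). ∎
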